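\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Forward self-similar solutions]{A short proof of the Jia--\v{S}ver\'ak
theorem on forward self-similar solutions of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that every $(-1)$-homogeneous divergence free field
in $\R^3$ which is H\"older continuous away from the origin is the initial value
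of a scale-invariant Navier--Stokes flow, smooth for $t>0$ and H\"older
continuous up to $t=0$ away from the origin. The decay of the profile, previously
obtained from $\epsilon$-regularity theory or from weighted energy estimates, is
derived from Young's inequality and one linear contraction.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{gather}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla p=0,\quad \dv u=0
\quad\text{in }\R^3\times(0,\infty),\label{nse1}\\
u(\cdot,0)=u_0\quad\text{in }\R^3.\label{nse2}
\end{gather}
A solution is called \emph{scale-invariant}, or forward self-similar, if
$u(x,t)=\lambda u(\lambda x,\lambda^2t)$ and
$p(x,t)=\lambda^2p(\lambda x,\lambda^2t)$ for all $\lambda>0$. The corresponding
condition on the data is $u_0(x)=\lambda u_0(\lambda x)$. Our purpose is to give
a short proof of the following theorem of Jia and \v{S}ver\'ak
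\cite[Theorem 1.1]{JS}.

\begin{theorem}\label{th:main}
Let $u_0$ be scale-invariant, divergence free in $\R^3$, and locally H\"older
continuous in $\R^3\setminus\{0\}$. Then \eqref{nse1}, \eqref{nse2} has a
scale-invariant solution $u\in C^\infty(\R^3\times(0,\infty))$ that is locally
H\"older continuous in $(\R^3\times[0,\infty))\setminus\{(0,0)\}$.
\end{theorem}

Scale-invariant solutions have the form
\begin{equation}\label{ansatz}
u(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad
p(x,t)=\frac1t\,P\Big(\frac x{\sqrt t}\Big).
\end{equation}
With $L=-\Delta-\frac12x\cdot\nabla-\frac12$, the system \eqref{nse1} becomes
\begin{equation}\label{Ueq}
LU+\dv(U\otimes U)+\nabla P=0,\qquad \dv U=0\qquad\text{in }\R^3.
\end{equation}
The behavior of $u$ near $t=0$ is encoded in that of $U$ at infinity. There are
thus two tasks: to find a solution of \eqref{Ueq}, and to show that it obeys
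\begin{equation}\label{decay}
|U(x)|\le \frac{C}{1+|x|}.
\end{equation}

For small data both are done by Picard iteration, see for example \cite{CP}. For
large data, Jia and \v{S}ver\'ak prove an $\epsilon$-regularity criterion for a
perturbed Navier--Stokes system and combine it with the uniformly local energy
estimates of \cite{LR1}. This gives local smoothing near $t=0$, hence a priori
decay, and existence then follows from degree theory. The first task was later
simplified. Korobkov and Tsai \cite{KT} found solutions with
$U-e^\Delta u_0\in H^1$ by a contradiction argument, and Bradshaw and Tsai
\cite{BT} found them by an explicit energy bound and Galerkin's method. Rougher
data are also allowed in \cite{BT,CW,LR2}.

An $H^1$ bound does not by itself give \eqref{decay} or continuity at $t=0$. We
know of two earlier ways to carry out the second task. One is local regularity
theory, as in \cite{JS,Tsai,BP}. The other, due to Lai, Miao and Zheng
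\cite{LMZ1}, starts from a weighted energy estimate for $|x|(U-e^\Delta u_0)$ and
passes through higher regularity to pointwise bounds. Both remain in use in recent
work in other dimensions, see \cite{AGKR} and \cite{LZZ} respectively. Our
observation is that neither is needed in $\R^3$. Informally:

\medskip
\noindent
{\bf (D)} {\sl A profile in $L^4$ solves a linear integral equation with a small
coefficient, and therefore inherits the decay of the source term.}

\medskip
Indeed, Duhamel's formula reads $U=e^\Delta u_0-\cB(U,U)$ for a bilinear operator
$\cB$. Write $U=U_1+U_2$, where $U_1$ is small in $L^4$ and $U_2$ is bounded with
compact support. Then
\[
U+\cB(U_1,U)=e^\Delta u_0-\cB(U_2,U).
\]
By Young's inequality the right side obeys \eqref{decay}, and $\cB(U_1,\cdot)$ is
small both on $L^4$ and on the space of fields obeying \eqref{decay}. This gives
boundedness and decay in a single step. H\"older continuity at $t=0$ can then be
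read off from Duhamel's formula.

The device itself is classical. Splitting a coefficient into a small part and a
bounded part goes back at least to Brezis and Kato \cite{BK}, and contraction in
two spaces at once is the ``regularity lifting'' of Chen and Li \cite{CL}. A
related absorption argument is used in \cite{LMZ2} for the smoothness of profiles
in $\R^4$. What we have not found in the literature is its use to prove
\eqref{decay}. For the first task we follow Bradshaw and Tsai, and give the full
argument.

The resulting proof uses no local energy inequality, partial regularity, weighted
energy estimate or Leray--Schauder degree. It needs only the fixed point theorems
of Brouwer and Banach, textbook facts on Sobolev spaces and on the Laplace and
heat equations, and the kernel bound \eqref{kernel} below. It does not yield the
local smoothing theorem of \cite{JS} for solutions without scale invariance.

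Section 2 proves (D), Section 3 deduces regularity up to the initial time, and
Section 4 constructs a profile and completes the proof of Theorem \ref{th:main}.
Section 5, which is not needed for that proof, recovers the additional conclusions
of \cite[Theorems 5.1 and 5.2]{JS}.

\smallskip
\noindent
\textbf{Notation:} We write $\wt x=1+|x|$, $\|\cdot\|_q$ for the norm of
$L^q(\R^3)$, $(\cdot,\cdot)$ for the $L^2$ pairing, and
$\|Z\|_{H^1}^2=\|Z\|_2^2+\|\nabla Z\|_2^2$. Also $(F\otimes G)_{ij}=F_iG_j$,
$(\nabla F)_{ij}=\partial_jF_i$ and $(\dv H)_i=\sum_j\partial_jH_{ij}$. The
Helmholtz projection is $\PP=I-\nabla\Delta^{-1}\dv$. The space
$C^\gamma_{\rm par}$ is the H\"older space for the distance
$|x-x'|+|t-t'|^{1/2}$. The fields $u,v,a$ are always related to their profiles
$U,V,A$ as in \eqref{ansatz}. Constants $C$ may vary between occurrences.

\section{Decay of weak profiles}

From now on $u_0$ is scale-invariant and divergence free, with
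$|u_0(x)|\le M/|x|$. H\"older continuity is assumed only where stated. Put
$a(\cdot,t)=e^{t\Delta}u_0$ and $A=e^\Delta u_0$. Then $A$ is smooth, and
\begin{equation}\label{A}
LA=0,\qquad \dv A=0,\qquad |A(x)|\le \frac{CM}{\wt x},\qquad
\|\nabla^kA\|_\infty\le C_kM.
\end{equation}
The operator $e^{t\Delta}\PP\dv$ is convolution with a smooth kernel $K_t$, the
differentiated Oseen kernel. It satisfies $\partial_tK_t=\Delta K_t$ and
\begin{equation}\label{kernel}
K_t(x)=t^{-2}K_1(x/\sqrt t),\qquad
|\nabla^kK_t(x)|\le C_k(|x|+\sqrt t)^{-4-k},\quad k\ge0,
\end{equation}
see \cite[Proposition 11.1]{LR1}. The decay in both \eqref{A} and \eqref{kernel}
comes from the explicit function
$g=e^\Delta|x|^{-1}=\operatorname{erf}(|x|/2)/|x|$: we have $|A|\le Mg$, and the
entries of $K_1$ are linear combinations of third derivatives of $g$.

\begin{definition}
A \emph{weak profile} is a field $U=A+V$ such that $V\in H^1(\R^3)$, $\dv V=0$,
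and, in the sense of distributions,
\begin{equation}\label{weak}
\curl\big(LV+\dv(U\otimes U)\big)=0.
\end{equation}
\end{definition}

Let $X$ be the Banach space of measurable fields with
$\|G\|_X=\|\wt xG\|_\infty<\infty$. Both $X$ and $H^1$ embed in $L^4$, so every
weak profile is in $L^4$. The main result of this section is the precise form
of (D).

\begin{theorem}[Decay of weak profiles]\label{th:decay}
Every weak profile belongs to $X$.
\end{theorem}

The proof rests on two lemmas about the operator
\begin{equation}\label{B}
\cB(F,G)=\int_0^1K_{1-s}*H_s\,ds,\qquad
H_s(y)=\frac1s\,(F\otimes G)\Big(\frac y{\sqrt s}\Big).
\end{equation}
The first is a standard uniqueness argument, compare \cite[Lemma 4.1]{JS}.

\begin{lemma}[Duhamel's formula]\label{lm:duhamel}
If $U=A+V$ is a weak profile, then
\begin{equation}\label{duhamel}
v(\cdot,t)=-\int_0^tK_{t-s}*(u\otimes u)(\cdot,s)\,ds,\qquad t>0.
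\end{equation}
In particular $U=A-\cB(U,U)$. Moreover \eqref{nse1} and \eqref{Ueq} hold in the
sense of distributions with $P=-\Delta^{-1}\dv\dv(U\otimes U)\in L^2$.
\end{lemma}

\begin{proof}
By \eqref{weak} and a change of variables, $\omega=\curl v$ solves
\[
\partial_t\omega-\Delta\omega=-\curl\dv(u\otimes u)
\quad\text{in }\R^3\times(0,\infty).
\]
We have $\|v(\cdot,t)\|_2=t^{1/4}\|V\|_2$ and
$\|(u\otimes u)(\cdot,t)\|_2=t^{-1/4}\|U\|_4^2$. So for every $T$ we have
$\omega\in C([0,T];H^{-1})$ with $\omega(\cdot,0)=0$, and the right side is in
$L^1(0,T;H^{-2})$. Hence $\omega$ is given by Duhamel's formula for the heat
equation. Since $\curl\PP=\curl$, the two sides of \eqref{duhamel} have the same
curl. Both are divergence free, and both are in $L^2$ because
$\|K_\tau\|_1=C\tau^{-1/2}$. They are therefore equal. Finally, \eqref{duhamel}
gives $\partial_tu-\Delta u=-\PP\dv(u\otimes u)$, which is \eqref{nse1} with the
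stated pressure.
\end{proof}

\begin{lemma}[Bilinear estimates]\label{lm:bilinear}
There is an absolute constant $C_0$ such that
\begin{align}
\|\cB(F,G)\|_4&\le C_0\|F\|_4\|G\|_4,\label{b1}\\
\|\cB(F,G)\|_X+\|\cB(G,F)\|_X&\le C_0\|F\|_4\|G\|_X.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{kernel}, $\wt x|K_1|\le C\wt x^{-3}\in L^{4/3}$. For $0<s\le1$ we have
$\wt x\le\wt{x/\sqrt s}$, so rescaling gives $\|\wt xK_s\|_{4/3}\le Cs^{-7/8}$ and
\[
\|H_s\|_2\le s^{-1/4}\|F\|_4\|G\|_4,\qquad
\|\wt xH_s\|_4\le s^{-5/8}\|F\|_4\|G\|_X.
\]
Young's inequality $L^{4/3}*L^2\subset L^4$ yields
\begin{equation}\label{young}
\|K_{1-s}*H_s\|_4\le C(1-s)^{-7/8}s^{-1/4}\|F\|_4\|G\|_4.
\end{equation}
Since $\wt x\le\wt{x-y}\wt y$, the case $L^{4/3}*L^4\subset L^\infty$ yields
\[
\|K_{1-s}*H_s\|_X\le C(1-s)^{-7/8}s^{-5/8}\|F\|_4\|G\|_X.
\]
Both bounds are integrable over $0<s<1$. They used only the size of $F\otimes G$,
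so they apply to $\cB(G,F)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Bounded fields with compact support are dense in $L^4$, so we can write
\begin{equation}\label{split}
U=U_1+U_2,\qquad C_0\|U_1\|_4\le\tfrac12,\qquad U_2\in X.
\end{equation}
The pieces need not be divergence free. With $U,U_1,U_2$ fixed, consider the
affine map
\[
\Phi(G)=A-\cB(U_2,U)-\cB(U_1,G).
\]
Its constant term $A-\cB(U_2,U)$ lies in $X$, by \eqref{A} and \eqref{b2}. By
Lemma \ref{lm:bilinear}, $\Phi$ is thus a contraction of $X$ and also of $L^4$,
with constant $\frac12$. Its fixed point in $X$ belongs to $L^4$, and so is its
unique fixed point in $L^4$. By Lemma \ref{lm:duhamel} the latter is $U$. Hence
$U\in X$, and for any splitting \eqref{split},
\begin{equation}\label{Xbound}
\|U\|_X\le2\|A\|_X+2C_0\|U_2\|_X\|U\|_4.
\end{equation}
This proves the theorem.
\end{proof}

\section{Regularity up to the initial time}

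Once $U\in X$ is known, the remaining properties of $u$ follow from linear
estimates. Convolution bounds like the one used below are familiar in this
subject, see for example \cite{JS,Tsai}.

\begin{theorem}[Regularity of weak profiles]\label{th:reg}
Let $U=A+V$ be a weak profile and $N=\|U\|_X$. Then $U$ and $P$ are smooth, and
\begin{equation}\label{vbound}
|v(x,t)|\le CN^2\sqrt t\,|x|^{-2}.
\end{equation}
If $u_0\in C^\gamma_{\rm loc}(\R^3\setminus\{0\})$ with $0<\gamma<1$, then $u$,
extended by $u(\cdot,0)=u_0$, belongs to $C^\gamma_{\rm par}(D\times[0,T])$ for
every closed ball $D\subset\R^3\setminus\{0\}$ and every $T>0$.
\end{theorem}

\begin{proof}
We know that $U\in H^1_{\rm loc}\cap L^\infty$. Suppose $U\in H^k_{\rm loc}$ with
$k\ge1$. Since $H^k\cap L^\infty$ is an algebra, $U\otimes U\in H^k_{\rm loc}$.
Interior regularity for $-\Delta P=\dv\dv(U\otimes U)$ gives $P\in H^k_{\rm loc}$.
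Then $\Delta U\in H^{k-1}_{\rm loc}$ by \eqref{Ueq}, so $U\in H^{k+1}_{\rm loc}$.
Thus $U$ and $P$ are smooth.

Next, for $x\ne0$ and $\tau>0$,
\[
\int_{\R^3}\frac{dy}{(|x-y|+\sqrt\tau)^4\,|y|^2}\le\frac C{\sqrt\tau\,|x|^2}.
\]
Indeed, where $|y|\ge|x|/2$ we use $|y|^{-2}\le4|x|^{-2}$, and where $|y|<|x|/2$
we use $(|x-y|+\sqrt\tau)^{-4}\le8|x|^{-3}\tau^{-1/2}$. In each case we integrate
the other factor. Set $w_s(\cdot,\tau)=K_\tau*(u\otimes u)(\cdot,s)$. Since
$|u(y,s)|\le N/|y|$, we get from \eqref{kernel}
\begin{equation}\label{w}
|w_s|+\sqrt\tau\,|\nabla w_s|+\tau|\partial_\tau w_s|
\le\frac{CN^2}{\sqrt\tau\,|x|^2}.
\end{equation}
As $v(x,t)=-\int_0^tw_s(x,t-s)\,ds$, this proves \eqref{vbound}.

Now let $x,x'\in D$, $0\le t'\le t\le T$ and $d=|x-x'|+\sqrt{t-t'}$. Constants
may depend on $N,D,T,\gamma$. For $0<s<t'$ and $\tau=t'-s$, \eqref{w} gives
\[
|w_s(x,t-s)-w_s(x',t'-s)|
\le\frac C{\sqrt\tau}\min\Big\{1,\frac d{\sqrt\tau}+\frac{d^2}\tau\Big\}
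\le\frac{Cd^\gamma}{\tau^{(1+\gamma)/2}}.
\]
Therefore, with $v(\cdot,0)=0$,
\[
|v(x,t)-v(x',t')|\le C\int_{t'}^t\frac{ds}{\sqrt{t-s}}
+Cd^\gamma\int_0^{t'}\frac{d\tau}{\tau^{(1+\gamma)/2}}\le Cd^\gamma.
\]
It remains to treat $a=u-v$. Take $\eta\in C_c^\infty(\R^3\setminus\{0\})$ equal
to $1$ near $D$. Then $\eta u_0\in C^\gamma(\R^3)$, so
$e^{t\Delta}(\eta u_0)\in C^\gamma_{\rm par}(\R^3\times[0,T])$, while
$e^{t\Delta}((1-\eta)u_0)$ is smooth on $D\times[0,T]$.
\end{proof}

\section{Existence of a weak profile for large data}

\begin{theorem}[Existence]\label{th:exist}
There is a weak profile $U=A+V$ with $\|V\|_{H^1}\le C(M)$.
\end{theorem}

\begin{remarks}
The result and the method are those of Bradshaw and Tsai \cite{BT}: $L$ is
coercive in $H^1$, and $A$ becomes small once its central part is removed. We
remove it by the classical device of cutting off a potential, which is also used
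in \cite{LZZ}. This keeps the error compactly supported.
\end{remarks}

\begin{proof}
Since $\dv A=0$, Poincar\'e's formula gives $A=\curl\Psi$ with
\[
\Psi(x)=\int_0^1A(\sigma x)\times\sigma x\,d\sigma,
\]
and $|\Psi|\le CM$ by \eqref{A}. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ on
the unit ball, let $\chi_R=\chi(\cdot/R)$, and put
\[
\phi=\curl(\chi_R\Psi),\qquad W=A-\phi=(1-\chi_R)A-\nabla\chi_R\times\Psi.
\]
Then $\dv W=0$, $LW=-L\phi$ and $|W|\le CM/(R+|x|)$. Choose $R=R(M)\ge1$ so that
$|W|\le\frac14$. By \eqref{A}, $\Lambda:=1+\|W\|_4^2+\|L\phi\|_2\le C(M)$.

We look for $U=W+Z$. Let $\cD$ be the space of smooth divergence free fields with
compact support. For $Z\in H^1$, the pairing of $LU+\dv(U\otimes U)$ with
$\psi\in\cD$ is
\begin{align*}
Q(Z,\psi)={}&(\nabla Z,\nabla\psi)-\tfrac12(Z+x\cdot\nabla Z,\psi)\\
&-\big((W+Z)\otimes(W+Z),\nabla\psi\big)-(L\phi,\psi).
\end{align*}
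If $Z\in\cD$, integration by parts gives $(x\cdot\nabla Z,Z)=-\frac32\|Z\|_2^2$
and $(Z\otimes(W+Z),\nabla Z)=0$. Also
$|(W\otimes Z,\nabla Z)|\le\frac18\|Z\|_{H^1}^2$. Hence
\begin{align*}
Q(Z,Z)&=\|\nabla Z\|_2^2+\tfrac14\|Z\|_2^2
-\big(W\otimes(W+Z),\nabla Z\big)-(L\phi,Z)\\
&\ge\tfrac18\|Z\|_{H^1}^2-\Lambda\|Z\|_{H^1},
\end{align*}
which is positive when $\|Z\|_{H^1}=9\Lambda$.

Choose a sequence $(\psi_j)$ dense in $\cD$ for the norm
$\|\wt x\psi\|_2+\|\nabla\psi\|_2$, and let $E_n$ be the span of
$\psi_1,\dots,\psi_n$, with the $H^1$ inner product. By Brouwer's theorem, a
continuous vector field on a closed Euclidean ball which points outward on the
boundary has a zero. So there is $Z_n\in E_n$ with $\|Z_n\|_{H^1}\le9\Lambda$ and
$Q(Z_n,\psi_j)=0$ for $j\le n$. A subsequence converges to a divergence free
field $Z$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Each $\psi_j$ has
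compact support, so $Q(Z,\psi_j)=0$ for all $j$. Since $W+Z\in L^4$, the
functional $Q(Z,\cdot)$ is continuous for the chosen norm, and thus vanishes on
$\cD$. In particular it vanishes on curls of test fields. This is \eqref{weak}
for $V=Z-\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By homogeneity and compactness of the unit sphere, $|u_0|\le M/|x|$ and
$u_0\in C^\gamma_{\rm loc}(\R^3\setminus\{0\})$ for some $M$ and some
$\gamma\in(0,1)$. Theorem \ref{th:exist} provides a weak profile $U$. By Lemma
\ref{lm:duhamel}, \eqref{ansatz} is a scale-invariant solution of \eqref{nse1}.
By Theorems \ref{th:decay} and \ref{th:reg}, $u$ is smooth for $t>0$, and is
H\"older continuous near each point $(x,0)$ with $x\ne0$, where it takes the value
$u_0(x)$. As $|u|\le N/|x|$, we also have $u(\cdot,t)\to u_0$ in
$L^2_{\rm loc}(\R^3)$ as $t\to0$.
\end{proof}

\section{Further estimates of the solution}

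Theorems 5.1 and 5.2 of \cite{JS} supplement Theorem \ref{th:main} with decay
rates, and assert that $u$ is a \emph{Leray solution}. This means that $u$ solves
\eqref{nse1}, attains $u_0$ in $L^2_{\rm loc}$, satisfies the local energy
inequality for $t>0$, and for every $r>0$ obeys
\begin{gather*}
\sup_{x_0\in\R^3}\Big(\sup_{0<t<r^2}\int_{B_r(x_0)}|u|^2\,dx
+\int_0^{r^2}\!\!\int_{B_r(x_0)}|\nabla u|^2\,dx\,dt\Big)<\infty,\\
\lim_{|x_0|\to\infty}\int_0^{r^2}\!\!\int_{B_r(x_0)}|u|^2\,dx\,dt=0.
\end{gather*}
We now derive these statements too.

\begin{theorem}\label{th:further}
The profile of Theorem \ref{th:exist} has the following properties.
\begin{enumerate}
\item[i)] $u$ is a Leray solution.
\item[ii)] $|U(x)-e^\Delta u_0(x)|\le C(M)\wt x^{-2}$.
\item[iii)] If $u_0\in C^\infty(\R^3\setminus\{0\})$, then for all $k\ge0$,
\[
|\nabla^k(U-e^\Delta u_0)(x)|\le C(k,u_0)\wt x^{-3-k}.
\]
\end{enumerate}
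\end{theorem}

\begin{remarks}
Part ii) contains the rate $\wt x^{-1-\gamma}$ given in \cite{JS} for $C^\gamma$
data. For earlier improvements of that rate see \cite{Tsai,LMZ1,BP}.
\end{remarks}

\begin{proof}
i) The local energy inequality holds with equality, since $u$ and $p$ are smooth.
The conditions on $|u|^2$ follow from $|u|\le N/|x|$, and the initial condition
from $\|v(\cdot,t)\|_2\to0$. The quantity
$\|\nabla v(\cdot,t)\|_2^2=t^{-1/2}\|\nabla V\|_2^2$ is integrable at $t=0$. To
bound $\nabla a$, integrate $2|\nabla a|^2=(\Delta-\partial_t)|a|^2$ against a
spatial cutoff and use $|a|\le M/|x|$.

\smallskip
ii) It suffices to show $N\le C(M)$; then we use \eqref{vbound} for $|x|\ge1$ and
$|V|\le N+CM$ for $|x|\le1$. We know that $\|U\|_4\le C(M)$. By \eqref{Xbound},
we only need a splitting \eqref{split} with $\|U_2\|_X\le C(M)$.

For $0<\delta<\frac12$ write $V=-\cB(U,U)=V_1+V_2$, where $V_1$ and $V_2$ come
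from $s>1-\delta$ and $s<1-\delta$ in \eqref{B}. By \eqref{young},
$\|V_1\|_4\le C(M)\delta^{1/8}$. From $\|K_\tau\|_1=C\tau^{-1/2}$ we get
$\|V_2\|_2\le C(M)$. For $s<1-\delta$ we have $|K_{1-s}(x)|\le C(\delta)\wt x^{-4}$.
The Cauchy--Schwarz inequality and the substitution $s=\sigma^2$, $y=\sigma z$ give
\begin{align*}
|V_2(x)|^2&\le C(\delta)\int_0^1\!\!\int_{\R^3}
\frac{|U(y/\sqrt s)|^4}{s^2\wt{x-y}^4}\,dy\,ds\\
&=2C(\delta)\int_{\R^3}|U(z)|^4\int_0^1\frac{d\sigma}{\wt{x-\sigma z}^4}\,dz
\le\frac{C(\delta,M)}{\wt x}.
\end{align*}
Here the inner integral is at most $C\wt x^{-4}$ if $|z|\le|x|/2$, and at most
$\min\{1,C/|z|\}\le C/\wt x$ otherwise. Together with the bound on $\|V_2\|_2$
and \eqref{A}, this shows
\[
\int_{|x|>\rho}|A+V_2|^4\,dx\le \frac{C(\delta,M)}\rho.
\]
Choose first $\delta$ small and then $\rho$ large, depending only on $M$. Then
$U_2=(A+V_2)\mathbf 1_{\{|x|\le\rho\}}$ gives the required splitting.

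\smallskip
iii) For $m\ge0$, say that $f\in Y^m$ if
$\sup_{0<t\le1}\|\eta f(\cdot,t)\|_{H^m}<\infty$ for every
$\eta\in C_c^\infty(\R^3\setminus\{0\})$. Then $a\in Y^m$ for all $m$, and
$u\in Y^0$. Suppose $u\in Y^m$. Since $|u|\le N/|x|$ and $H^m\cap L^\infty$ is an
algebra, $u\otimes u\in Y^m$.

Given $\eta$, take $\zeta\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ near
$\operatorname{supp}\eta$. By \eqref{kernel}, each spatial derivative of
$K_\tau*((1-\zeta)u\otimes u)(\cdot,s)$ is bounded on $\operatorname{supp}\eta$,
uniformly in $\tau$ and $s$. To the part $\zeta u\otimes u$ we apply the bound
\[
\|K_\tau*f\|_{H^{m-1+\theta}}\le C\tau^{-\theta/2}\|f\|_{H^m},
\qquad 0<\tau\le1,\quad\theta\in\{0,\tfrac32\},
\]
which follows from Plancherel's theorem. Thus \eqref{duhamel} gives
\[
\|\eta v(\cdot,t)\|_{H^{m-1+\theta}}\le Ct^{1-\theta/2},\qquad 0<t\le1.
\]
The case $\theta=\frac32$ shows $u\in Y^{m+1/2}$, so by induction $u\in Y^m$ for
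all $m$. The case $\theta=0$ and Sobolev embedding then give
$|\nabla^kv(x,t)|\le Ct$ for $|x|=1$ and $0<t\le1$. Since
$\nabla^kv(x,t)=t^{-(1+k)/2}(\nabla^kV)(x/\sqrt t)$, this says that
$|\nabla^kV(y)|\le C|y|^{-3-k}$ for $|y|\ge1$. For $|y|\le1$ the estimate follows
from the smoothness of $V$.
\end{proof}

\end{document}
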